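\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,xspace}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\A}{\ensuremath{\mathbb{A}}\xspace}
\newcommand{\B}{\ensuremath{\mathbb{B}}\xspace}
\newcommand{\E}{\ensuremath{\mathbb{E}}\xspace}
\newcommand{\F}{\ensuremath{\mathbb{F}}\xspace}
\newcommand{\OPT}{\ensuremath{\textsc{Opt}}\xspace}
\newcommand{\DC}{\ensuremath{\textsc{Dc}}\xspace}
\newcommand{\LDC}{\ensuremath{\textsc{Ldc}}\xspace}
\newcommand{\LFF}{\ensuremath{\textsc{Lff}}\xspace}
\newcommand{\WFA}{\ensuremath{\textsc{Wfa}}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\cu}{c_{\mathrm{u}}}

\begin{document}

\title{Optimal Server Algorithms under\\ Relative Worst Order Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
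\maketitle

\begin{abstract}
Boyar, Irani, and Larsen proved that, for two servers on three colinear points,
no deterministic algorithm is better than Lazy Double Coverage under Relative
Worst Order Analysis. We study optimality for any number $k\geq2$ of servers in
general metric spaces. Our main result is that every finite metric space has a
randomized online algorithm which is optimal in a stronger sense: it is at
least as good as every other online algorithm. It also has the best possible
Competitive Ratio. No deterministic algorithm is optimal in this stronger
sense, and on an unbounded space no algorithm is. In the original sense, we
give optimal deterministic algorithms for all metric spaces with $k+1$ points,
and for paging and weighted paging with any finite number of pages. In
contrast, no deterministic algorithm is optimal on the line or on any other
unbounded space, and there are four colinear points on which no deterministic
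3-server algorithm is both optimal and competitive.
\end{abstract}

\section{Introduction}

Competitive Analysis~\cite{ST85} assigns a number to each online algorithm, so
it is clear what it means for an algorithm to be best. Relative Worst Order
Analysis~\cite{BF07,BFL07} instead compares two algorithms on every multiset of
requests, charging each for its own worst ordering of the multiset. This
separates many algorithms that have the same Competitive Ratio;
see~\cite{BFL18} for a survey. However, the algorithms are then only partially
ordered. It is not evident that the order has a maximal element, and still less
that it has a greatest one. We call algorithms of these two kinds
{\em optimal} and {\em universally optimal}.

The first optimality result for the measure is due to Boyar, Irani, and
Larsen~\cite{BIL15}. They showed that Lazy Double Coverage (\LDC) is optimal
among deterministic algorithms for the {\em baby server problem}, which has two
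servers and three points on a line. To our knowledge, this has not been
extended to more servers or more points. Their result on Bijective Analysis has
been carried over to two servers on the circle and to weighted
paging~\cite{ARS16}, but that is a different measure. For paging, LRU is known
not to be optimal under Relative Worst Order Analysis, since Retrospective-LRU
is better~\cite{BFL07}.

For general metric spaces, the guarantees we know of come from Competitive
Analysis. On worst orderings, a $c$-competitive algorithm is within a factor
$c$ of every other algorithm. Recent results give $c=k$
deterministically~\cite{CKZ26} and $c=O(\log^2k)$ with
randomization~\cite{O26}.

We show that, on every finite metric space, the factor can be brought down to
one. A single randomized algorithm is at least as good as all online
algorithms, even those that are told the multiset of requests in advance. On
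the baby server problem, it is better than \LDC, with a Relative Worst Order
Ratio of two. Randomization is necessary for this, and the result fails on
every unbounded space. In particular, a set of integer points on the line has a
universally optimal algorithm if and only if it is finite.

We then return to deterministic algorithms, the setting of~\cite{BIL15}. For
$k$ servers on any $k+1$ points, we obtain an optimal algorithm from each
positive maximal point of an explicit polytope. The algorithm \LDC on the baby
server problem corresponds to one such point. For paging and weighted paging,
we prove that it is optimal to evict a page that has caused the fewest faults.

Some natural extensions of the theorem of~\cite{BIL15} turn out to be false.
On three points, \LDC is optimal only when the ratio of the two gaps is an
integer. On four suitable points, every competitive deterministic 3-server
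algorithm can be improved by a constant factor on all multisets at once. On the
whole line, no deterministic algorithm is optimal at all. We do not settle
whether every finite metric space has an optimal deterministic algorithm.

The main theorem uses several known ideas. Blum and Burch~\cite{BB00} showed
how to combine online algorithms by treating them as experts, and Daniely and
Mansour~\cite{DM19} combined competitiveness with low regret against static
solutions. Learning from blocks of an individual sequence is familiar from
universal prediction~\cite{FMG92}, and our lower bound is an instance of Yao's
principle. Universal optimality is an online analogue, with factor one, of the
order-oblivious instance optimality of Afshani, Barbay, and Chan~\cite{ABC17}.

\section{Preliminaries}

We first fix the problem and the measure, and then make two simple reductions.

\subsection{The Server Problem}

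There are $k\geq2$ servers in a metric space $(M,\delta)$ with more than $k$
points. They start on a set $P$ of $k$ distinct points. On each request, an
algorithm moves to a configuration with a server on the requested point and
pays the distance moved. In describing algorithms, we also allow detours and
moves between requests, since postponing and shortcutting these can only lower
the cost. For instance, a server may serve a request by a {\em round trip}.

The cost of \A on a sequence $I$ is $\A(I)$. If \A is randomized, this is the
expected cost, with $I$ fixed in advance. An optimal offline algorithm is
denoted by \OPT; all other algorithms are online. The algorithm \A is
{\em $c$-competitive} if $\A(I)\leq c\,\OPT(I)+b$ for some $b$ and all $I$, and
its Competitive Ratio is the infimum of these $c$.

When $M$ is finite, we put $m=|M|$, scale so that all nonzero distances are at
least one, and let $D$ be $k$ times the diameter. Thus, any change of
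configuration costs at most $D$. Constants, including those hidden in
asymptotic notation, may depend on $M$, $k$, and the algorithms under
discussion.

\begin{definition}
In the {\em baby server problem}~\cite{BIL15}, $k=2$, and $M$ consists of the
points $A=0$, $B=1$, and $C=1+d$ on the line, with $P=\{A,C\}$. We allow any
real $d>1$, whereas $d$ is an integer in~\cite{BIL15}.
\end{definition}

\subsection{Server Algorithms}

A point without a server is a {\em hole}. A request to a hole is a {\em fault},
and any other request is a {\em hit}. A {\em lazy} algorithm moves only on
faults, and then just moves one server to the request. The lazy version of an
algorithm simulates it with virtual servers and, on a fault, moves a real
server whose virtual counterpart is on the request. This does not increase the
cost on any sequence~\cite{MMS90}.

On the line, Double Coverage (\DC) serves a request between two adjacent
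servers by moving both towards it at equal speed until one arrives. Any other
request is served by the nearest server. Both \DC and its lazy version \LDC are
$k$-competitive~\cite{CKPV91}. Note that the virtual servers of \LDC may move
on a hit. We also use that the deterministic Work Function Algorithm, \WFA, is
$(2k-1)$-competitive on every metric space~\cite{KP95}.

\subsection{Relative Worst Order Analysis}

The {\em count vector} $n$ of a sequence $I$ gives the number $n_p$ of requests
to each point $p$. We write $\A_W(I)$ or $\A_W(n)$ for the maximum of $\A(J)$
over all permutations $J$ of $I$. Vectors are compared coordinatewise. Since
appending requests cannot lower the cost, $\A_W$ is nondecreasing. We let $e_p$
be the unit vector of $p$, let $|n|$ be the sum of the coordinates, and let
$n_{(1)}\geq n_{(2)}\geq\cdots$ be the coordinates in sorted order. Finally,
$\tau(n)=\sum_{i>k}n_{(i)}$, which is also nondecreasing.

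Following~\cite{BF07,BFL07}, let
\[
\cu(\A,\B)=\inf\{c\mid\exists b\;\forall I\colon\A_W(I)\leq c\,\B_W(I)+b\}.
\]
We write $\A\preceq\B$, and call \A {\em at least as good as} \B, if
$\cu(\A,\B)\leq1$. This relation is transitive. We call \A {\em better} than \B
if $\A\preceq\B$ and $\B\not\preceq\A$. In the terminology of~\cite{BIL15}, the
two are then comparable in \A's favor, and the Relative Worst Order Ratio of \B
to \A is $\cu(\B,\A)$. We call \A {\em weakly better} than \B if $\cu(\A,\B)$
is finite and $\cu(\B,\A)$ is infinite.

\begin{definition}
A deterministic algorithm is {\em optimal}~\cite{BIL15} if no deterministic
algorithm is better or weakly better than it. An algorithm \A is
{\em universally optimal} if $\A\preceq\B$ for every deterministic or
randomized algorithm \B.
\end{definition}

Table~\ref{results} collects the existence results.

\begin{table}[t]
\begin{center}
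\begin{tabular}{|l|l|l|}\hline
Metric space & Optimal & Universally optimal\\
 & (deterministic) & (randomized)\\ \hline\hline
$k+1$ points & exists (Theorem~\ref{th:polytope}) & exists (Theorem~\ref{th:main})\\ \hline
Weighted paging & exists (Theorem~\ref{th:paging}) & exists (Theorem~\ref{th:main})\\ \hline
Any finite space & open & exists (Theorem~\ref{th:main})\\ \hline
Any unbounded space & none (Theorem~\ref{th:unbounded-det}) & none (Theorem~\ref{th:unbounded-rand})\\ \hline
\end{tabular}
\end{center}
\caption{Existence of optimal algorithms for $k\geq2$ servers. By
Theorem~\ref{th:no-det}, a deterministic algorithm is never universally
optimal.}
\label{results}
\end{table}

Call \A {\em tame} if $\cu(\A,\OPT)$ is finite.

\begin{lemma}\label{tame}
A deterministic algorithm is optimal if and only if it is tame and no
deterministic algorithm is better. If $M$ is finite and
$\A_W(n)=O(\tau(n)+1)$, then \A is tame.
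\end{lemma}
\begin{proof}
Since $\OPT_W\leq\B_W$ for all \B, no algorithm is weakly better than a tame
one. If \A is not tame, then $\cu(\A,\WFA)$ is infinite and
$\cu(\WFA,\A)\leq2k-1$, so \WFA is weakly better than \A.

For the last claim, request the $k+1$ most frequent points cyclically. Each
round forces a move, so $\OPT_W(n)\geq n_{(k+1)}\geq\tau(n)/m$.
\end{proof}

A deterministic algorithm is {\em normal} if it is lazy and its decisions
depend only on its sequence of faults. The count vector of such a sequence is a
{\em fault vector} of the algorithm. For a normal algorithm, $\A_W(n)$ is the
largest cost of a sequence that consists only of faults and has count vector at
most $n$.

\begin{lemma}\label{normal}
Every deterministic algorithm \A has a normal version $\A'$ with
$\A'_W\leq\A_W$. If \A is competitive, then so is $\A'$.
\end{lemma}
\begin{proof}
Run the lazy version of \A, but withhold all hits from it. For each $I$, we get
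$\A'(I)\leq\A(I')$ for a subsequence $I'$ of $I$. Moreover,
$\A(I')\leq\A_W(I)$ and $\OPT(I')\leq\OPT(I)$.
\end{proof}

Thus, in proving optimality, it suffices to consider normal competitors.

\section{Randomized Algorithms on Finite Spaces}

In this section, $M$ is finite. We define
\[
V(I)=\inf_{\B}\B_W(I),
\]
where \B ranges over all randomized algorithms. The choice of \B may depend on
$I$, so $V(I)$ is what can be guaranteed when the multiset is known in advance.
If $I'$ is a subsequence of $I$, then $V(I')\leq V(I)$.

The proof that one algorithm matches $V$ has three steps. First, we cut the
input into blocks and learn the best single way of treating a block. No
algorithm can do much better on its worst ordering, since the blocks could
arrive in random order. This leaves an error proportional to $|I|$, which is
too large, as $V(I)$ may be tiny compared to $|I|$. The second step therefore
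discards requests until the length of the sequence is proportional to its cost.
The third step merges algorithms of increasing accuracy.

We use the following guarantee for Randomized Weighted Majority with switching
costs, due to Blum and Burch~\cite{BB00}.

\begin{proposition}\label{experts}
For every finite set of experts and all $K,D,\eps>0$, there are a constant
$\beta>0$ and a randomized rule, selecting an expert before each round on the
basis of the earlier losses, with the following property. On every fixed
sequence of rounds with losses in $[0,K]$, the expected total loss of the rule,
plus $D$ times its expected number of changes of expert, is at most
$(1+\eps)\mu+\beta$. Here, $\mu$ is the smallest total loss of an expert.
\end{proposition}

\begin{lemma}\label{blocks}
For every $\eta>0$, there are an algorithm \E and a constant $b$ such that
$\E(I)\leq V(I)+\eta|I|+b$ for all $I$.
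\end{lemma}
\begin{proof}
Let $\ell=\lceil6D/\eta\rceil$, $K=\ell D$, and $\eps=\eta/(3D)$. A
{\em strategy} is a deterministic online algorithm for sequences of length
$\ell$, starting from $P$. The set $S$ of strategies is finite, and each has
cost at most $K$ on any such sequence.

Write $I=J_1\cdots J_NJ'$, where each block $J_i$ has length $\ell$ and
$|J'|<\ell$. Before each block, \E selects a strategy using
Proposition~\ref{experts}. It follows this strategy through the block and then
returns to $P$. With $\mu=\min_{s\in S}\sum_is(J_i)\leq NK$, we get
\begin{equation}\label{eq:upper}
\E(I)\leq\mu+\eps NK+ND+\beta+K.
\end{equation}

Now consider any algorithm \B, and give it the $N$ blocks in uniformly random
order, followed by $J'$. Fix the random bits of \B. Suppose that $r$ blocks
remain, let $R$ be the set of their indices, and condition on the order of the
earlier blocks. Moving from $P$ to the current configuration of \B and then
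imitating \B defines a strategy, whose cost on any block exceeds that of \B by
at most $D$. The next index is uniform in $R$, so the conditional expected cost
of \B on the next block is at least
\[
\min_{s\in S}a_s(R)-D,\qquad\text{where }a_s(R)=\frac1r\sum_{i\in R}s(J_i).
\]
Without the conditioning, $R$ is a uniformly random set of $r$ indices. Thus,
$a_s(R)$ is the mean of a sample drawn without replacement. Its expectation is
at least $\mu/N$, and its variance is at most $K^2/r$. Bounding the largest
deviation from the expectation by the sum of all $|S|$ absolute deviations, we
see that $\min_sa_s(R)$ has expectation at least $\mu/N-|S|K/\sqrt r$.

We sum over $r$ and average over the random bits. Since the worst ordering
costs at least as much as the random one, and \B was arbitrary,
\begin{equation}\label{eq:lower}
V(I)\geq\mu-ND-2|S|K\sqrt N.
\end{equation}
By~(\ref{eq:upper}) and~(\ref{eq:lower}),
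\[
\E(I)\leq V(I)+\eps NK+2ND+2|S|K\sqrt N+\beta+K.
\]
As $N\leq|I|/\ell$, each of $\eps NK$ and $2ND$ is at most $\eta|I|/3$. The
square root term is at most $\eta|I|/3$ plus a constant.
\end{proof}

For a deterministic algorithm, we could now simply discard the hits. For a
randomized algorithm, the remaining sequence would depend on the random bits,
and Lemma~\ref{blocks} would no longer apply. Instead, we discard requests that
are very likely to be hits. The threshold is placed in a gap between the fault
probabilities.

\begin{lemma}\label{filter}
For every $\eps>0$, there is a $\theta>0$ such that the following holds. For
every algorithm \E, there is an algorithm \F such that every sequence $I$ has a
subsequence $I'$ with
\[
\F(I)\leq(1+\eps)\E(I')+2D\qquad\text{and}\qquad\theta|I'|\leq\E(I').
\]
\end{lemma}
\begin{proof}
Let $\gamma=\min\{\frac1{2m},\frac{\eps}{2Dm}\}$ and $\theta=\gamma^m$. The
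algorithm \F {\em accepts} some of the requests, passes them to \E, and serves
them as \E does. The accepted requests form $I'$.

Initially, and after each accepted request, let $\pi_p$ be the probability that
$p$ is a hole when \E is run on the sequence accepted so far. One of the $m+1$
disjoint intervals $(\gamma^{j+1},\gamma^j]$, $0\leq j\leq m$, contains none of
the $m$ numbers $\pi_p$. Take the least such $j$, and let
$U=\{p\mid\pi_p\leq\gamma^{j+1}\}$. The next request to be accepted is the next
one outside $U$. By induction, $j$, $U$, and $I'$ are determined by the input
alone.

The probability that \E has a hole in $U$ is at most $m\gamma^{j+1}<1$. In
particular, $|U|\leq k$. If \E has no hole in $U$, then \F serves the requests
before the next accepted one without moving. Otherwise, \F moves to a
configuration covering $U$, and returns to the configuration of \E when the
next accepted request arrives. The expected cost of this is at most
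$2Dm\gamma^{j+1}\leq\eps\gamma^j$.

The next accepted request is to a point $p$ with $\pi_p>\gamma^j$, so its
expected cost for \E is at least $\gamma^j\geq\theta$. Summing over the
accepted requests gives both inequalities. The term $2D$ pays for the requests
after the last accepted one.
\end{proof}

\begin{lemma}\label{merge}
For any algorithms $\E_1,\E_2,\ldots$, there is an algorithm \A such that, for
every $j$ and every $\eps>0$, there is a $b$ with
$\A(I)\leq(1+\eps)\E_j(I)+b$ for all $I$.
\end{lemma}
\begin{proof}
Each $\E_j$ is simulated on the entire input, which we divide into epochs. In
epoch $i$, \A applies Proposition~\ref{experts} to $\E_1,\ldots,\E_i$, with
$K=D$ and accuracy $1/i$, and imitates the selected algorithm. Let $\beta_i$ be
the constant from the proposition, plus $D$ for the first selection. Let
$c_{j,i}$ be the expected cost of $\E_j$ in epoch $i$. The epoch ends as soon
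as $c_{j,i}\geq i\beta_{i+1}$ for all $j\leq i$, so the epochs are determined
by the input.

We apply the proposition with the random bits of the experts fixed, and then
average over these bits. This shows that the expected cost of \A in epoch $i$,
complete or not, is at most
\[
(1+1/i)\min_{j\leq i}c_{j,i}+\beta_i .
\]
Fix $j$ and an integer $r\geq\max\{j,2/\eps\}$. The minimum above is at most
$i\beta_{i+1}+D$, so the epochs before epoch $r$ contribute only a constant, as
does $\beta_r$. If an epoch $i>r$ has begun, then
$\beta_i\leq c_{j,i-1}/(i-1)\leq c_{j,i-1}/r$. Hence, $\A(I)$ is at most
$(1+2/r)\E_j(I)$ plus a constant.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
For every finite metric space and every $k$, there is a randomized algorithm \A
such that, for every $\eps>0$, there is a $b$ with
\[
\A_W(I)\leq(1+\eps)\B_W(I)+b
\]
for all sequences $I$ and all deterministic or randomized algorithms \B. In
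particular, \A is universally optimal. In addition, no algorithm has a smaller
Competitive Ratio than \A.
\end{theorem}
\begin{proof}
Given $\eps>0$, take $\theta$ from Lemma~\ref{filter}. Take \E and $b$ from
Lemma~\ref{blocks} with $\eta=\theta\eps/(1+\eps)$, and let $\F_\eps$ be the
algorithm obtained from \E by Lemma~\ref{filter}. For any $I$, the
corresponding subsequence $I'$ satisfies
\[
\E(I')\leq V(I')+\eta|I'|+b\leq V(I)+\frac{\eps}{1+\eps}\E(I')+b.
\]
Thus, $\E(I')\leq(1+\eps)(V(I)+b)$, and
\[
\F_\eps(I)\leq(1+\eps)^2(V(I)+b)+2D.
\]
Apply Lemma~\ref{merge} to a list containing $\F_1,\F_{1/2},\F_{1/3},\ldots$,
as well as algorithms whose Competitive Ratios tend to the infimum over all
algorithms. The resulting algorithm \A attains this infimum. Moreover, for each
$\eps>0$, $\A(I)$ is at most $(1+\eps)V(I)$ plus a constant. Since $V(I)$ does
not depend on the order of $I$, and $V(I)\leq\B_W(I)$, the theorem follows.
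\end{proof}

As an example, consider the baby server problem with integral $d$. The cost of
\LDC on $((BA)^dBC)^t$ is $4dt$. Keeping the servers on $B$ and $C$ and serving
$A$ by round trips costs at most $2dt+1$ on any ordering. Since \LDC is
2-competitive, its Relative Worst Order Ratio to the algorithm of
Theorem~\ref{th:main} is exactly two.

\section{Deterministic Algorithms on $k+1$ Points}

On $k+1$ points, a lazy algorithm has exactly one hole. As in~\cite{BIL15}, we
consider the cruel adversary, which always requests the hole. This identifies
the normal algorithms with the infinite {\em walks} $p_0,p_1,\ldots$ in $M$
that start at the initial hole and have $p_i\neq p_{i+1}$: the fault on $p_i$
is served from $p_{i+1}$. The fault vector and the cost after $t$ steps are
\[
y(t)=\sum_{i<t}e_{p_i}\qquad\text{and}\qquad
c(t)=\sum_{i<t}\delta(p_i,p_{i+1}),
\]
and $\A_W(n)=c(t)$ for the largest $t$ with $y(t)\leq n$. Note that
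\begin{equation}\label{eq:walk}
y(t)=\sum_{i<t}\frac{e_{p_i}+e_{p_{i+1}}}2+\frac{e_{p_0}-e_{p_t}}2.
\end{equation}
Hence, every limit point of the bounded sequence $y(t)/c(t)$ lies in the
polytope
\[
Q=\operatorname{conv}\left\{\frac{e_p+e_q}{2\delta(p,q)}\;\middle|\;p\neq q\right\}.
\]
If $y(t)/c(t)$ converges to $v$, we say that the algorithm has
{\em direction} $v$. Informally, the adversary must then spend $v_p$ requests
to $p$ for each unit of cost, so large directions are good. We call $v\in Q$
{\em positive} if all its coordinates are, and {\em maximal} if no other
$u\in Q$ has $u\geq v$. For positive $v$, let $L_v(n)=\min_pn_p/v_p$.

\subsection{Optimal Algorithms}

\begin{lemma}\label{direction}
Every $v\in Q$ is the direction of a normal algorithm. If \A is normal with a
positive direction $v$, then for every $\eps>0$, there is a $b$ with
$|\A_W(n)-L_v(n)|\leq\eps\A_W(n)+b$ for all $n$.
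\end{lemma}
\begin{proof}
Write $v$ as a convex combination of the vectors defining $Q$, with
coefficients $\lambda_{pq}$. We build the walk in stages. In stage $j$, for
each pair $\{p,q\}$ in turn, it steps to $p$ if it is not already there, and
goes to $q$ and back $\lfloor j\lambda_{pq}/(2\delta(p,q))\rfloor$ times. The
stage costs $j+O(1)$ and adds $jv+O(1)$ to the fault vector. During stage $j$,
we therefore have $c(t)=j^2/2+O(j)$ and $y(t)=c(t)v+O(j)$, so the direction
is~$v$.

For the second claim, choose $t_0$ such that, for $t\geq t_0$,
\[
(1-\eps)c(t)v\leq y(t)\leq y(t+1)\leq(1+\eps)c(t)v.
\]
Given $n$, let $t$ be largest with $y(t)\leq n$. Then $\A_W(n)=c(t)$, and
$n_p<y_p(t+1)$ for some $p$. If $t\geq t_0$, this gives
$(1-\eps)c(t)\leq L_v(n)\leq(1+\eps)c(t)$. Otherwise, both $c(t)$ and $L_v(n)$
are bounded by a constant.
\end{proof}

\begin{theorem}\label{th:polytope}
On any metric space with $k+1$ points, a normal algorithm with a positive
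direction $v$ is optimal if and only if $v$ is maximal. In particular, an
optimal deterministic algorithm exists.
\end{theorem}
\begin{proof}
Let \A have the positive direction $v$. Here $\tau(n)=\min_pn_p$, so \A is tame
by Lemmas~\ref{tame} and~\ref{direction}.

Suppose that $v$ is maximal, and let $\B\preceq\A$ be normal, with fault
vectors $y(t)$ and costs $c(t)$. For every $\eps>0$, there is a $b$ such that
\[
c(t)=\B_W(y(t))\leq(1+\eps)L_v(y(t))+b.
\]
Thus, every limit point $u$ of $y(t)/c(t)$ has $L_v(u)\geq1$, that is,
$u\geq v$. Since $u\in Q$, we get $u=v$. So \B also has direction $v$, and
$\A\preceq\B$ by Lemma~\ref{direction}. This proves that \A is optimal.

Conversely, suppose that $u\in Q$, $u\geq v$, and $u\neq v$. Then
$L_u\leq L_v$. On the vectors $\lceil tv\rceil$, the ratio $L_u/L_v$ tends to
$\min_pv_p/u_p<1$. By Lemma~\ref{direction}, an algorithm with direction $u$ is
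better than \A.

Finally, the average $v^0$ of the vectors defining $Q$ is positive. A vector
maximizing $|v|$ over $\{v\in Q\mid v\geq v^0\}$ is positive and maximal.
\end{proof}

The polytope also explains why Theorem~\ref{th:main} needs randomization.

\begin{theorem}\label{th:no-det}
On any metric space with more than $k$ points, no deterministic algorithm is at
least as good as all deterministic algorithms.
\end{theorem}
\begin{proof}
Suppose that \A is such an algorithm. We may assume that it is normal. Consider
only requests to $P$ and one further point, and let $u\in Q$ be a limit point
of $y(t)/c(t)$ for the walk of \A on these $k+1$ points. For each of the points
$p$, let $\delta_p$ be the distance to the nearest of the others. An algorithm
that keeps its hole on $p$ and serves $p$ by round trips has cost at most
$2\delta_pn_p+O(1)$. Since \A is at least as good, $u_p\geq1/(2\delta_p)$ for
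all $p$.

Write $u$ as a convex combination of the vectors defining $Q$, and take a pair
with a positive coefficient. As $k+1\geq3$, some point $p$ is outside the pair.
Coordinate $p$ is zero for this pair and at most $1/(2\delta_p)$ for all other
pairs. Thus, $u_p<1/(2\delta_p)$, a contradiction.
\end{proof}

\subsection{Lazy Double Coverage and Other Competitive Algorithms}

A side remark in~\cite{BIL15} indicates that the main conclusions of that paper
carry over to non-integral $d$. For the optimality of \LDC, this is true only
after the algorithm has been changed to ignore hits.

\begin{theorem}\label{th:baby}
For the baby server problem, the normal version of \LDC is optimal for every
real $d>1$, while \LDC itself is optimal if and only if $d$ is an integer.
\end{theorem}
\begin{proof}
Let \A be the normal version of \LDC. The left server never visits $C$, and the
right server never visits $A$, so every second point of the walk is $B$. A
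prefix of the walk with count vector $n$ therefore has $n_B=n_A+n_C+O(1)$ and
cost $2n_A+2dn_C+O(1)$. Keeping the hole on $A$ or on $C$ shows that \OPT pays
at most $2\min\{n_A,dn_C\}+O(1)$. Since \LDC is 2-competitive, it follows that
$n_A=dn_C+O(1)$. Thus, \A has direction
\[
v=\frac1{4d}(d,\,d+1,\,1).
\]
The form $u_A+u_B+(2d-1)u_C$ has positive coefficients. It is at most one on
the three vectors defining $Q$, and it equals one at $v$. So $v$ is maximal,
and \A is optimal by Theorem~\ref{th:polytope}.

For integral $d$, the optimality of \LDC is the theorem of~\cite{BIL15}.
Otherwise, let $q=\lfloor d\rfloor$, and run \LDC on $J=(BA)^{q+1}C$. On each
of the first $q$ requests to $B$, the left virtual server arrives first, so the
first $2q$ requests cost one each. The right virtual server is then at distance
$d-q<1$ from $B$, so the next $B$ costs $d$. The last $A$ is a hit, but it
brings the left virtual server back to $A$. The request to $C$ costs $d$ and
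restores the initial state.

Hence, $\LDC(J^t)=2(q+d)t$, whereas $L_v$ has the value $4d(q+1)t/(d+1)$ on the
count vector of $J^t$. The former is larger by a constant factor, since
\[
(q+d)(d+1)-2d(q+1)=(d-q)(d-1)>0.
\]
By Lemmas~\ref{normal} and~\ref{direction}, \A is better than \LDC.
\end{proof}

With one more server, no such repair is possible. A competitive algorithm must
regularly move a server between two distant clusters, while on worst orderings
it is better to do so more and more rarely.

\begin{theorem}\label{th:competitive}
Consider three servers on the points $0,1,4,5$ of the line. For every
competitive deterministic algorithm \A, there is a deterministic algorithm \B
with $\cu(\B,\A)<1$. In particular, \A is not optimal.
\end{theorem}
\begin{proof}
By Lemma~\ref{normal}, we may assume that \A is normal. A step of its walk is
{\em left} if it is between $0$ and $1$, {\em right} if it is between $4$ and
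$5$, and a {\em crossing} otherwise. Let $x(t)$ be the number of crossings
among the first $t$ steps. By keeping two servers on the side of the current
request, \OPT serves $p_0,\ldots,p_{t-1}$ at a cost of at most $5(x(t)+1)$.
Since $c(t)\geq t$ and \A is competitive, $x(t)\geq\gamma t-O(1)$ for some
$\gamma>0$.

We build the walk of \B in stages. Suppose that steps $(j-1)^2+1,\ldots,j^2$ of
\A comprise $l$ left steps, $r$ right steps, and $x$ crossings. They cost at
least $l+r+3x$. In stage $j$, the walk of \B goes to $0$, and then to $1$ and
back $\lceil(l+x+1)/2\rceil$ times. Next, it goes to $4$, and then to $5$ and
back $\lceil(r+x+1)/2\rceil$ times. This costs $l+r+2x+O(1)$.
By~(\ref{eq:walk}), it adds at least as much to each coordinate of the fault
vector as the steps of \A do. Thus, after stage $j$, the fault vector of \B is
at least $y(j^2)$, and its cost is at most $c(j^2)-x(j^2)+O(j)$.

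Given $n$, let $t$ be largest with $y(t)\leq n$, and let $j$ be least with
$j^2>t$. Then \B cannot complete stage $j$ within the counts $n$, so
\[
\B_W(n)\leq c(j^2)-x(j^2)+O(j)\leq c(t)-\gamma t+O(\sqrt t+1).
\]
Since $\A_W(n)=c(t)\leq5t$, we get $\B_W(n)\leq(1-\gamma/10)\A_W(n)+O(1)$.
\end{proof}

\section{Deterministic Algorithms for Paging}

In {\em weighted paging}, $M$ is a finite set of pages with weights $w_p>0$,
and $\delta(p,q)=(w_p+w_q)/2$ for $p\neq q$. The occupied points form the
cache. Up to a bounded additive term, a lazy algorithm with fault vector $y$
has cost $w\cdot y$. Ordinary paging is the case where all weights are one.

\begin{definition}
On a fault, {\em Least Frequently Faulted} (\LFF) evicts a cached page that has
had the fewest faults since the start of the sequence. Ties are broken by a
fixed order.
\end{definition}

This variant of the classical Least Frequently Used rule is normal, and it does
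not depend on the weights. There are now several holes, so the adversary has a
choice, and a cone of fault vectors takes the place of a single direction. We
show that \LFF stays close to this cone, and that any algorithm staying close
to the cone can be driven to every part of it.

For real vectors $y\geq0$, define
\[
g(y)=y_{(1)}-y_{(k)}\qquad\text{and}\qquad
h(y)=\sum_{i\leq k}y_{(i)}-k\,y_{(k+1)}-\sum_{i\geq k+2}y_{(i)}.
\]
Both functions are Lipschitz continuous and positively homogeneous. The cone is
$Y=\{y\geq0\mid g(y)=0,\ h(y)\leq0\}$.

\begin{lemma}\label{invariant}
Every fault vector $y$ of \LFF has $g(y)\leq1$ and $h(y)\leq2k+1$.
\end{lemma}
\begin{proof}
Just before a fault on $p$, either $y_p=0$, or $p$ had the smallest count among
$k$ cached pages when it was last evicted. In both cases, $y_p\leq y_{(k)}$. As
$y_{(k)}$ never decreases, $g(y)\leq1$ holds throughout.

Now let $y^0,\ldots,y^t=y$ be the successive fault vectors, and let $T$ consist
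of $k$ pages with the largest counts in $y$. Let $s$ be the last index such
that some $q\notin T$ has $y^s_q\geq a$, where $a=\min_{p\in T}y^s_p$. Such an
index exists, since $y^0=0$. If $s=t$, then $y_{(k)}=y_{(k+1)}$, so
$h(y)\leq k$.

Suppose that $s<t$. From $y^{s+1}$ onwards, each page in $T$ has a larger count
than each page outside $T$. In particular, the counts outside $T$ are at most
$a$ in $y^{s+1}$, and hence in $y^s$. Thus, $y^s_{(k)}\leq a$, and the first
part gives $\sum_{p\in T}y^s_p\leq k(a+1)$.

After fault number $s+1$, a page of $T$ is evicted only if the cache equals
$T$, and then the fault is outside $T$. There are at most $\tau(y)-a$ such
faults, since $q$ had at least $a$ faults earlier. Allowing for fault $s+1$
itself and for up to $k$ holes in $T$ at that time, there are at most
$1+k+\tau(y)-a$ faults in $T$ after the first $s$ faults. Therefore,
\[
\sum_{p\in T}y_p\leq(k-1)a+\tau(y)+2k+1.
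\]
Since $a\leq y_q\leq y_{(k+1)}$, this gives $h(y)\leq2k+1$.
\end{proof}

\begin{lemma}\label{reach}
Let \B be normal. Suppose that, for every $\eps>0$, there is a $b$ such that
$g(y)$ and $h(y)$ are at most $\eps|y|+b$ for all fault vectors $y$ of \B. Let
$z\in Y$ be nonzero. Then, as $t\to\infty$, \B has fault vectors of the form
$tz+o(t)$ which are zero wherever $z$ is zero.
\end{lemma}
\begin{proof}
Let $T$ consist of $k$ pages with the largest coordinates in $z$. These
coordinates have a common value $H>0$.

We first decompose $z$. As long as $h$ is negative, choose two positive
coordinates outside $T$, and lower them at the same rate until one of them, or
$h$, becomes zero. Two such coordinates exist, since otherwise $h\geq0$. After
finitely many steps, we have
\[
z=z'+\sum_is_i(e_{p_i}+e_{q_i}),
\]
where $z'\geq0$, $h(z')=0$, $s_i>0$, and $p_i$ and $q_i$ are distinct pages
outside $T$. Let $a=z'_q$ be a largest coordinate of $z'$ outside $T$, and let
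$R$ be the set of pages outside $T\cup\{q\}$ on which $z'$ is positive. Then
\begin{equation}\label{eq:tight}
\sum_{p\in R}z'_p=k(H-a),
\end{equation}
and in particular, $a>0$.

To {\em play} on a set of $k+1$ pages means repeatedly requesting a hole of \B
in that set. Consecutive faults are on different pages, so no page receives
more than half of the requests in a play, rounded up. The adversary works in
three phases, with the lengths of all plays rounded down. It only uses pages on
which $z$ is positive. The total length is $O(t)$, so the current fault vector
$y$ always satisfies $g(y)\leq o(t)$ and $h(y)\leq o(t)$.

{\em Phase 1.} Play $(k+1)at$ requests on $T\cup\{q\}$. Only $k+1$ counts are
nonzero, so the bound on $h$ implies that all of them are $at+o(t)$.

{\em Phase 2.} For each $p\in R$, play $2z'_pt$ requests on $T\cup\{p\}$.
Afterwards, the counts in $T$ are at least $at-o(t)$, the count of $q$ is
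$at+o(t)$, and $y_p\leq z'_pt+1\leq at+1$ for $p\in R$. Thus, up to a change of
$o(t)$ in $y$, the pages of $T$ have the $k$ largest counts, and $q$ comes
next. Every request in this phase was to $T$ or $R$, so
\[
h(y)=\sum_{p\in T}y_p-kat-\sum_{p\in R}y_p+o(t)
    =2\sum_{p\in R}(z'_pt-y_p)+o(t).
\]
Each term of the last sum is at least $-1$. The bound on $h$ therefore gives
$y_p=z'_pt+o(t)$ for all $p\in R$. By~(\ref{eq:tight}), the counts in $T$ sum
to $kHt+o(t)$, and by the bound on $g$, each is $Ht+o(t)$. Hence,
$y=tz'+o(t)$.

{\em Phase 3.} Fix $p^*\in T$, and let $T'=T\setminus\{p^*\}$. For each $i$,
play $2s_it$ requests on $T'\cup\{p_i,q_i\}$. In this play, each of $p_i$ and
$q_i$ receives at most $s_it+1$ requests. At the end, every $p\notin T'$
therefore has $y_p\leq z_pt+o(t)\leq Ht+o(t)$. Since $|T'|=k-1$, we get
$y_{(k)}\leq Ht+o(t)$. By the bound on $g$, the counts in $T'$ are also at most
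$Ht+o(t)$. So $y\leq tz+o(t)$ in every coordinate. The total number of faults
is $t|z|+o(t)$, and it follows that $y=tz+o(t)$.
\end{proof}

\begin{theorem}\label{th:paging}
\LFF is optimal for weighted paging, for every cache size, every finite number
of pages, and all positive weights.
\end{theorem}
\begin{proof}
By Lemma~\ref{invariant}, a fault vector $y\leq n$ of \LFF has
$|y|\leq(k+1)\tau(n)+2k+1$. So \LFF is tame by Lemma~\ref{tame}.

Let $\B\preceq\LFF$ be normal. For a fault vector $y$ of \B, let $y'\leq y$ be
a fault vector of \LFF attaining $\LFF_W(y)$. For every $\eps>0$, there is a
$b$, independent of $y$, with $w\cdot y\leq(1+\eps)\,w\cdot y'+b$. Thus,
$w\cdot(y-y')\leq\eps\,w\cdot y+b$. The weights are positive, and $g$ and $h$
are Lipschitz continuous, so Lemma~\ref{invariant} shows that \B satisfies the
hypothesis of Lemma~\ref{reach}.

Suppose that $\LFF\not\preceq\B$. Then there are an $\eps>0$ and count vectors
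$n^i$ with $\LFF_W(n^i)>(1+\eps)\B_W(n^i)+i$. Let $y^i\leq n^i$ be a fault
vector of \LFF attaining $\LFF_W(n^i)$, and let $t_i=|y^i|$, so that
$t_i\to\infty$. Passing to a subsequence, $y^i/t_i$ converges to a nonzero
vector $z$, which is in $Y$ by Lemma~\ref{invariant}.

Choose $\lambda<1$ with $\lambda(1+\eps)>1$. By Lemma~\ref{reach}, \B has fault
vectors $\lambda t_iz+o(t_i)$ which are zero wherever $z$ is. For large $i$,
these are at most $y^i\leq n^i$. Hence,
$\B_W(n^i)\geq(\lambda-o(1))\LFF_W(n^i)$, a contradiction.
\end{proof}

\section{Unbounded Spaces}

In an unbounded space, a single request can draw a server arbitrarily far away.
If the later requests are all in $P$, the algorithm faces a ski rental decision
about when to bring the server back. We show that a deterministic algorithm
always gains by waiting one more step, and that no randomized rule suits both
short and long sequences.

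Let $\Delta$ and $\mu$ be the largest and the smallest distance between two
distinct points of $P$. For $x\notin P$, let $R_x$ be the distance from $x$ to
$P$. A sequence with one request to $x$ and all other requests in $P$ can be
served at cost $2R_x$, using one round trip.

\begin{theorem}\label{th:unbounded-det}
On an unbounded metric space, no deterministic algorithm is optimal.
\end{theorem}
\begin{proof}
By Lemmas~\ref{tame} and~\ref{normal}, it suffices to find an algorithm better
than a given tame, normal algorithm \A. Choose $\kappa>0$ and $b$ with
$\A_W\leq\kappa\,\OPT_W+b$.

For $x\notin P$, define $I_x$ as follows. First request $x$. Then, as long as
\A has a server on $x$, request its unique hole in $P$. Each of these requests
costs at least $\mu$, and the total cost never exceeds $2\kappa R_x+b$. Thus,
$I_x$ is finite. Its last request brings the server back from $x$, at a cost of
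at least $R_x$.

The algorithm \B imitates \A, with one exception. If the input so far is
exactly $I_x$ for some $x$, then \B serves the last request by a round trip
from another point of $P$, and postpones the move of \A until a further request
arrives. This happens at most once in any sequence, so
$\B(I)\leq\A(I)+2\Delta$ for all $I$. Hence, $\B\preceq\A$.

Let $J$ be a permutation of $I_x$. If $J=I_x$, then
$\B(J)\leq\A(I_x)-R_x+2\Delta$. Otherwise, since \A is normal, its faults on
$J$ form a proper prefix of $I_x$. The exception does not occur, and
$\B(J)=\A(J)\leq\A(I_x)-R_x$. Thus,
\[
\B_W(I_x)\leq\A_W(I_x)-R_x+2\Delta,\qquad\text{while}\qquad
\A_W(I_x)\leq2\kappa R_x+b.
\]
Since $R_x$ can be arbitrarily large, $\A\not\preceq\B$.
\end{proof}

\begin{theorem}\label{th:unbounded-rand}
On an unbounded metric space, no randomized algorithm is universally optimal.
\end{theorem}
\begin{proof}
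Suppose that \A is universally optimal. We may assume that it is lazy. Let $J$
list the points of $P$ once each, and consider the sequences $xJ^s$ as $R=R_x$
tends to infinity.

We compare \A to two algorithms, neither of which depends on $x$ or $s$. Fix
$p,q\in P$ at distance $\mu$. The first algorithm moves the server on $p$ to
the request outside $P$, and afterwards serves $p$ by round trips from $q$. It
pays at most $R+\Delta+2\mu s$ on any ordering of $xJ^s$. The second serves the
request outside $P$ by a round trip, and pays at most $2R$.

Let $s=\lceil R/(4\mu)\rceil$, and let $\pi$ be the probability that the server
which \A moves to $x$ has left $x$ by the end of $xJ^s$. Comparing to the first
algorithm,
\[
R+\pi R\leq\A(xJ^s)\leq(3/2+o(1))R,
\]
so $\pi\leq1/2+o(1)$.

Now let $s'=\lceil2R/\mu\rceil$, and consider $xJ^{s'}$. Each copy of $J$
during which the server stays on $x$ costs at least $\mu$. The total cost is
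thus at least $2R$ if the server leaves during the first $s$ copies, at least
$2R+\mu s\geq9R/4$ if it leaves later, and at least $R+\mu s'\geq3R$ if it
never leaves. Hence,
\[
\A(xJ^{s'})\geq2R+(1-\pi)R/4\geq(17/8-o(1))R,
\]
so \A is not at least as good as the second algorithm.
\end{proof}

Together with Theorem~\ref{th:main}, this gives a complete answer for discrete
spaces such as subsets of the integer line or grid.

\begin{corollary}
If all bounded subsets of $M$ are finite, then a universally optimal algorithm
exists if and only if $M$ is finite.
\end{corollary}

\section{Concluding Remarks}

A possible objection to a measure that compares algorithms directly is that it
may offer many incomparable candidates and no recommendation. For deterministic
server algorithms, Theorems~\ref{th:no-det} and~\ref{th:unbounded-det} show
that the objection is real, and Theorem~\ref{th:competitive} shows that the
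optimal algorithms may all be ones that Competitive Analysis rejects. On finite
spaces, randomization removes both difficulties, since one algorithm is then
best according to both measures. That algorithm is not practical, however. It
keeps track of all strategies for a block, and its additive constants are very
large. It would be interesting to find an efficient one.

Two existence questions remain open. The first is whether every finite metric
space has an optimal deterministic algorithm, which we have proved only for
$k+1$ points and for weighted paging. The second is whether
Theorem~\ref{th:main} extends to bounded infinite spaces, such as an interval
or a circle.

\end{document}
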